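\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}

\title[Collisions of strings of positive tension]{Collisions of strings of positive tension in piecewise flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 't Hooft's model of $(3+1)$-dimensional gravity, spacetime is flat outside a locally finite system of straight strings, and new strings are created when two strings collide. It was left open whether strings of negative tension can be avoided. We show that they cannot. For light strings we determine exactly which collisions have a causal continuation by finitely many strings of positive tension. The criterion is an explicit inequality. As the tensions tend to zero it becomes $v<\sin\phi$, where $v$ is the relative speed of the strings and $\phi$ is the angle between them. When the inequality fails, causal continuations still exist, but each of them contains a string of negative tension. The proof takes place in the link of the collision point, whose future part is a hyperbolic cone-manifold with a prescribed end.
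\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Straight strings}

Let $\Pi$ be a timelike plane in the Minkowski space $\R^{3,1}$. Remove a wedge of angle $\alpha$ with edge $\Pi$, and glue the two faces by a rotation. The result is flat outside $\Pi$ and has a cone singularity of angle $2\pi-\alpha$ along $\Pi$. It is the gravitational field of a straight string, whose tension and energy per unit length are proportional to the \emph{deficit} $\alpha$. Inserting a wedge instead produces a string of negative tension.

In \cite{thooft}, 't Hooft proposed a model of gravity in which these are the only degrees of freedom. Spacetime is flat outside a locally finite union of pieces of strings, which meet along lines called \emph{junctions}.

\subsection{Collisions}

Two generic timelike planes in $\R^{3,1}$ meet at a point, so strings collide. They cannot simply pass through each other, because their holonomies do not commute. The collision has to be \emph{resolved}: a finite network of new strings must grow out of the collision point, without affecting anything outside its future.

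For orthogonal strings one new string is enough, unless the collision is too fast. For slanted collisions 't Hooft introduced resolutions by a quadrangle of strings \cite{thooft}. Van de Meent solved the equations for quadrangles and introduced tetrahedral resolutions \cite{vdm,thesis}. He also argued that the most violent collisions have no causal resolution at all, whatever the signs of the tensions.

\subsection{The sign of the tension}

Strings of negative tension have negative energy, so one would like to know whether the model can do without them. This question is raised and set aside in \cite[\S4]{thooft}. Both signs are used in \cite[Chapter 5]{thesis} to imitate gravitational waves. This does not decide whether an evolution which starts with positive tensions can be forced to create negative ones, and to our knowledge that question has remained open.

A computation with quadrangles or tetrahedra cannot give a negative answer. The new network may have any number of strings and any topology, and all of these possibilities have to be excluded.

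\subsection{The criterion}

Consider two strings with deficits $\alpha,\beta>0$, relative speed $v=\tanh\eta$ and angle $\phi\in(0,\pi/2]$. Define $R\geq1$ and $\psi\in(0,\pi)$ by
\begin{equation}\label{eq:param}
R=\frac{\cosh\eta+\cos\phi}{\cosh\eta-\cos\phi}~,\qquad \tan\frac\psi2=\frac{\sin\phi}{\sinh\eta}~.
\end{equation}
We call the strings \emph{light} if $\alpha+\beta\leq\psi^2/100$. Our main result, Theorem \ref{tm:main}, is that a collision of light strings has a resolution with positive tensions if and only if
\begin{equation}\label{eq:crit}
R\cos\Big(\psi-\frac{\alpha+\beta}2\Big)\leq\cos\frac{\alpha-\beta}2~.
\end{equation}
In that case six new strings suffice. The inequality fails for all light strings as soon as $v\geq\sin\phi$. For instance it fails when $\phi=\pi/4$, $v=0.8$ and $\alpha+\beta\leq0.009$. So negative energy is created by an open set of collisions, involving arbitrarily light strings, for which causality is no obstacle.

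\subsection{The link of the collision point}

We describe a collision by its link, the space of geodesic rays issued from the collision point. This technique was used by Barbot, Bonsante and Schlenker \cite{bbs} for particles in dimension $2+1$. The link has a de Sitter part and two hyperbolic parts. Here causality determines everything except the future hyperbolic part, which is a 3-dimensional cone-manifold with a prescribed end. The tensions are positive exactly when its cone angles are less than $2\pi$. This is explained in section \ref{sc:links}.

In section \ref{sc:end} we attach to each end of an incoming string a triangle in a Euclidean cone. Inequality \eqref{eq:crit} says that the sides of this triangle are shortest paths.

\subsection{Existence and obstruction}

Section \ref{sc:tetra} contains a polyhedral construction of van de Meent's tetrahedral resolution, in which the signs of the six tensions can be read off from this triangle.

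The obstruction is proved in two steps. In section \ref{sc:half} we show that every resolution with positive tensions contains four hyperbolic half-spaces, arranged like the outside of an ideal tetrahedron. This uses an extension, to singular graphs, of a lemma of Bromberg \cite{bromberg} and Brock--Bromberg \cite{bb}. In section \ref{sc:obs} we apply Toponogov's theorem at infinity. The difficulty is that the six edges of the tetrahedron are not known to be minimizing. We get around it by considering the edge which is farthest from being minimizing.

\subsection{Heavy strings}

The existence statement, under the strict form of \eqref{eq:crit}, is proved whenever $\alpha,\beta<\psi$. The necessity of \eqref{eq:crit} is proved only for light strings, and we do not know whether it holds in this larger range. The constant $100$ has not been optimized.

\section{Collisions and their links}\label{sc:links}

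\subsection{The incoming strings}

Let $I^+$ be the open future cone of $0$ in $\R^{3,1}$. We identify the space of rays in $I^+$ with the hyperbolic space $\HH^3$, and $\partial\HH^3$ with $\C\cup\{\infty\}$, with coordinate $\zeta$.

Let $\Pi_a,\Pi_b$ be timelike planes which meet only at $0$. They define geodesics $a,b$ in $\HH^3$ with a common perpendicular $c$. Their distance is the relative rapidity $\eta>0$ of the strings, and their angle along $c$ is $\phi$. We assume that $\phi\in(0,\pi/2]$. After an isometry, $b$ has endpoints $0,\infty$, the geodesic $c$ has endpoints $\pm1$, and $a$ has endpoints $\omega^{\pm1}$, where
$$\omega=\coth\frac{\eta-i\phi}2=\frac{\sinh\eta+i\sin\phi}{\cosh\eta-\cos\phi}~,\qquad \omega^2=Re^{i\psi}~.$$

Let $W_b\subset\HH^3$ be the wedge of angle $\beta$ along $b$ which is bisected by the half-plane containing the endpoint $1$ of $c$. Let $W_a$ be the wedge of angle $\alpha$ along $a$ which is bisected by the half-plane containing $-1$. Their boundaries at infinity are lunes $L_a$ and $L_b=\{|\arg\zeta|\leq\beta/2\}$. We always assume that
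$$0<\alpha,\beta<\psi~.$$
For $\phi=\pi/2$ this is the condition, found in \cite[\S3]{vdm}, that the junctions of the orthogonal collision are slower than light.

The half-turn about $c$ and a half-turn exchanging $a$ and $b$ generate a group which acts transitively on the four endpoints of $a$ and $b$. So any statement about the endpoint $\omega$ holds at the other three, with $\alpha$ and $\beta$ exchanged at the endpoints of $b$. Note that \eqref{eq:crit} is symmetric in $\alpha,\beta$.

\subsection{Outside the future of the collision}

The wedges extend to convex wedges $\hat W_a,\hat W_b\subset\R^{3,1}$ with edges $\Pi_a,\Pi_b$. The cone $\hat W_a\cap\hat W_b$ is defined by four independent linear inequalities, so it is generated by $\Pi_a\cap\hat W_b$ and $\Pi_b\cap\hat W_a$. The geodesic $a$ meets $W_b$, but its endpoints are not in $L_b$, since $\beta<\psi$. So the convex cone $\Pi_a\cap\hat W_b$ is contained in $I^+\cup\{0\}$. The same holds for $\Pi_b\cap\hat W_a$, and hence for $\hat W_a\cap\hat W_b$.

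We can therefore remove the two wedges from $\R^{3,1}\setminus I^+$ and glue their faces. This is the spacetime of the two strings, outside the future of their collision.

The same gluing can be done in $\HH^3$, outside a large ball centered on $c$. It produces a hyperbolic end $E$ with four singular rays. Its boundary at infinity is the sphere $\Sigma$ obtained by removing $L_a$ and $L_b$ from $\partial\HH^3$ and gluing the two sides of each lune. We call the endpoints of the four rays the \emph{marked points}. Outside them, $\Sigma$ has a complex projective structure.

If $L$ is a Euclidean surface with cone points, we give $L\times\R_{>0}$ the hyperbolic cone metric $(g_L+dh^2)/h^2$. Near a point of $\Sigma$, the end $E$ is isometric to a neighborhood of $\infty$ in $L_0\times\R_{>0}$. Here $L_0$ is the plane if the point is unmarked, and a cone of angle $2\pi-\alpha$ or $2\pi-\beta$ if it is marked.

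\subsection{Resolutions}

Near the collision point, a locally finite piecewise flat continuation is a cone. Causality requires it to agree with the spacetime above outside the future of that point. Inside the future its metric is $-dt^2+t^2g_N$, where $N$ is a hyperbolic cone-manifold. The singular edges of $N$ are the strings, and its vertices are the junctions slower than light. Lightlike junctions, which \cite{thooft} also allows, are ideal vertices of $N$. This leads to the following definition.

\begin{defi}\label{df:res}
A \emph{resolution} is a connected hyperbolic cone 3-manifold $N$, singular along a finite graph, with a compactification $N\cup\Sigma$ such that:
\begin{itemize}
\item $N$ coincides with $E$ near every point of $\Sigma$, with finitely many exceptions;
\item near an exceptional point, $N$ is isometric to a neighborhood of $\infty$ in $L\times\R_{>0}$, where $L$ is a complete Euclidean metric on the plane, with finitely many cone points, which coincides with $L_0$ outside a compact set.
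\end{itemize}
The resolution is \emph{subluminal} if $N$ coincides with $E$ outside a compact set. It is \emph{positive} if all its singular edges have cone angle less than $2\pi$.
\end{defi}

No assumption is made on the topology of $N$ or of its singular graph. In a positive resolution, the Gauss--Bonnet formula shows that $L$ has no cone point if $L_0$ is the plane. So a positive resolution coincides with $E$ near every unmarked point.

\begin{theorem}\label{tm:main}
Let $0<\alpha,\beta<\psi$.
\begin{enumerate}
\item If \eqref{eq:crit} holds strictly, there is a positive subluminal resolution with six new strings.
\item Suppose that $\alpha+\beta\leq\psi^2/100$. Then a subluminal resolution always exists. A positive resolution exists if and only if \eqref{eq:crit} holds.
\end{enumerate}
\end{theorem}

\begin{cor}
If $v\geq\sin\phi$, every resolution of a collision of light strings contains a string of negative tension. If $v<\sin\phi$, there is a positive subluminal resolution for all small enough $\alpha,\beta$.
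\end{cor}

\begin{proof}
We have
$$R\cos\psi-1=\operatorname{Re}(\omega^2)-1=\frac{2(\cosh\eta\cos\phi-1)}{(\cosh\eta-\cos\phi)^2}~,$$
which has the sign of $v-\sin\phi$. If $R\cos\psi\geq1$, the left side of \eqref{eq:crit} is larger than $1$. If $R\cos\psi<1$, then \eqref{eq:crit} holds strictly for small $\alpha,\beta$.
\end{proof}

\section{The geometry at the end of a string}\label{sc:end}

\subsection{Notations}

For $x\in(0,\pi)$, the Euclidean triangle with vertices $0,1,Re^{ix}$ has angle $x$ at $0$. We call $w(x)$ its angle at $1$, $u(x)$ its angle at $Re^{ix}$, and $f(x)=|Re^{ix}-1|$ its third side. Since $R\geq1$ we have $u(x)\leq(\pi-x)/2$. Also
$$f(x)^2=(R+1)^2\sin^2\tfrac x2+(R-1)^2\cos^2\tfrac x2=(R-1)^2+4R\sin^2\tfrac x2~.$$
The function $f$ is increasing, and it is 1-Lipschitz because $f(x)=|R-e^{ix}|$. From $w(x)=\pi-\arg(Re^{ix}-1)$ we get
\begin{equation}\label{eq:wprime}
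0<-w'(x)\leq\frac R{f(x)}\leq\frac\pi x~.
\end{equation}
We write $f_0=f(\psi)$, $f_\alpha=f(\psi-\alpha)$ and $f_\beta=f(\psi-\beta)$. For light strings, $\alpha+\beta<\psi/30$.

\subsection{Three tetrahedra}

Let $T$ be the ideal tetrahedron spanned by $a$ and $b$. Its four other edges are called the \emph{cross edges}. It is the intersection of its dihedral wedges $V_a,V_b$ along $a,b$. These have angle $\psi$ and contain $W_a$ and $W_b$ respectively.

Removing $W_b$ from $V_b$ and gluing gives a wedge $V_b'$ of angle $\psi-\beta$, with the same two sides. We realize it by keeping the part $\arg\zeta\geq\beta/2$ fixed and rotating the other part by $\beta$. The two faces of $T$ along $b$ then span a tetrahedron $T_\beta\subset V_b'$, with vertices $0,\infty,\omega,e^{i\beta}/\omega$. Its other two faces are called its \emph{outer faces}. We define $T_\alpha\subset V_a'$ in the same way.

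The vertices of $T_\alpha$ and $T_\beta$ correspond to the marked points. The four outer faces fit together in the pattern of the boundary of a tetrahedron. Its edges are the four cross edges, the edge of $T_\beta$ opposite to $b$, and the edge of $T_\alpha$ opposite to $a$. We call them the \emph{six edges}.

\subsection{A triangle in a cone}

Send $\omega$ to infinity by the coordinate $X=\omega(\omega\zeta-1)/(\zeta-\omega)$. The points $\zeta=1/\omega,\,0,\,\infty,\,e^{i\beta}/\omega$ become
$$O=0~,\qquad P=1~,\qquad Q=Re^{i\psi}~,\qquad F=\frac{Q(e^{i\beta}-1)}{e^{i\beta}-Q}~,$$
and $(X-Q)/(X-P)=\omega/\zeta$. The lune $L_a$ becomes the sector $|\arg X-\psi/2|\leq\alpha/2$. Removing it and gluing gives a cone $\cC$, with apex $O$ and angle $2\pi-\alpha$, whose distance we denote by $d$. Near $\omega$, the end $E$ is $\cC\times\R_{>0}$.

The triangles $OPQ$ and $FPQ$ of the plane are the horospherical sections of $T$ and $T_\beta$. They lie on the same side of the line $PQ$, and their angles at $O$ and $F$ are $\psi$ and $\psi-\beta$. The section of $T_\alpha$ is the triangle $OPQ$ of the cone $\cC$. Its angle at $O$ is $\psi-\alpha$ and its third side is $f_\alpha$. The formula for $F$ gives
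\begin{equation}\label{eq:lengths}
|OF|=\frac{2R\sin(\beta/2)}{f_\beta}~,\qquad |FP|=\frac{f_0}{f_\beta}~,\qquad |FQ|=\frac{Rf_0}{f_\beta}~.
\end{equation}
It also gives the oriented angles at $O$ from $Q$ to $F$ and from $F$ to $P$. They are respectively
$$\chi=\frac{\pi-\beta}2+w(\psi-\beta)\qquad\text{and}\qquad\frac{\pi-\beta}2+u(\psi-\beta)\leq\pi-\frac\psi2~.$$
So two of the three angles into which $P,Q,F$ divide the cone are always less than half of its total angle. The third one, $\chi$, governs the problem.

\begin{lemma}\label{lm:chi}
Inequality \eqref{eq:crit} holds if and only if $\chi\leq\pi-\alpha/2$, with the same cases of equality. Moreover $\chi\leq\pi$ implies $R\cos\psi<1$.
\end{lemma}

\begin{proof}
Take the real part of $(Re^{i(\psi-\beta)}-1)e^{i(\beta-\alpha)/2}$ in two ways. This gives
$$R\cos\Big(\psi-\frac{\alpha+\beta}2\Big)-\cos\frac{\alpha-\beta}2=f_\beta\,\sin\Big(\chi-\pi+\frac\alpha2\Big)~.$$
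The argument of the sine lies in $(-\pi,\pi)$, which proves the first point. Since $\chi$ does not depend on $\alpha$, we can also use the identity with $\alpha=0$. It shows that $\chi\leq\pi$ implies $R\cos(\psi-\beta/2)\leq\cos(\beta/2)$, and the second point follows.
\end{proof}

If $\chi\leq\pi$, the three triangles $OPQ$, $OQF$, $OFP$ of $\cC$ form a geodesic triangle $\Delta$ which contains the apex. Its vertices are $P,Q,F$ and its sides have lengths $f_\alpha,|FQ|,|FP|$. These sides are the horocyclic sections of the three outer faces at $\omega$.

\section{Tetrahedral resolutions}\label{sc:tetra}

\subsection{The construction}

For $t\in(0,\infty]$, take the two points of $a$ and the two points of $b$ at distance $t$ from $c$. They span a tetrahedron, which is $T$ when $t=\infty$. For large $t$ its dihedral wedges along $a$ and $b$ still contain $W_a$ and $W_b$. So we can define $V_a,V_b,V_a',V_b',T,T_\alpha,T_\beta$ as above for each large $t$.

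Let $Z$ be the closure of $\HH^3\setminus(V_a\cup V_b)$. Then $\HH^3$ is made of the four pieces $Z$, $V_a\setminus T$, $V_b\setminus T$ and $T$. Discard $T$, and replace the second and third pieces by $V_a'\setminus T_\alpha$ and $V_b'\setminus T_\beta$. These have the same sides, so they can be glued to $Z$ in the same way. The resulting space has end $E$, and its boundary consists of the four outer faces.

Suppose that there is a hyperbolic tetrahedron $T'$ whose edges have the lengths of the six edges. (For $t=\infty$, lengths are measured between fixed horoballs at the marked points.) Gluing it in gives a resolution $N_t$, which is subluminal if $t<\infty$. Its new strings are edges of $T'$.

For $t=\infty$, the tetrahedron $T'$ exists if and only if the horocyclic lengths $f_\alpha,|FQ|,|FP|$ at one vertex satisfy the strict triangle inequalities. Its dihedral angles at that vertex are then the angles of the Euclidean triangle $\Delta'$ with these sides. In that case $T'$ also exists for large finite $t$, and its dihedral angles converge as $t\to\infty$. Indeed the matrix $(-e^{-2t}\cosh\ell_{ij})$ built from the edge lengths converges to a Gram matrix of the four ideal vertices, which is non-degenerate of signature $(3,1)$. So the cone angles of $N_t$ along the six edges converge to those of $N_\infty$.

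\begin{lemma}\label{lm:exists}
The ideal tetrahedron $T'$ exists if \eqref{eq:crit} holds strictly, or if the strings are light.
\end{lemma}

\begin{proof}
In the first case each side of $\Delta$ subtends less than half of the angle of $\cC$, by Lemma \ref{lm:chi}. So it is the unique shortest path between its endpoints, and the strict triangle inequalities follow.

In the second case, by \eqref{eq:lengths}, we need $R-1<f_\alpha f_\beta/f_0<R+1$. The upper bound is clear. Set $s_x=\sin^2((\psi-x)/2)$. Then
$$f_\alpha^2f_\beta^2-(R-1)^2f_0^2=4R(R-1)^2(s_\alpha+s_\beta-s_0)+16R^2s_\alpha s_\beta~.$$
This is positive, because $s_\alpha,s_\beta\geq(29/30)^2s_0$ by concavity of the sine.
\end{proof}

\subsection{The signs of the tensions}

\begin{prop}\label{pr:signs}
Suppose that the ideal tetrahedron $T'$ exists and that \eqref{eq:crit} holds. Then the cone angles of $N_\infty$ along the six edges are at most $2\pi$. They are all less than $2\pi$ if \eqref{eq:crit} is strict.
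\end{prop}

\begin{proof}
By symmetry it is enough to consider the three edges ending at $\omega$. Let $\kappa,\kappa_\alpha,\kappa_\beta,\kappa'$ be the dihedral angles of $T,T_\alpha,T_\beta,T'$ along a cross edge. The four pieces of $N_\infty$ have angles $\kappa$, $\pi-\kappa_\alpha$, $\pi-\kappa_\beta$, $\kappa'$ there. So the deficit is $(\kappa_\alpha+\kappa_\beta-\kappa)-\kappa'$, and the term in parentheses is the angle of $\Delta$ at $P$ or at $Q$. Along the third edge the deficit is $(\psi-\beta)-\kappa'$, and $\psi-\beta$ is the angle of $\Delta$ at $F$. So each deficit is an angle of $\Delta$ minus the corresponding angle of $\Delta'$.

Let $Y$ be a vertex of $\Delta$. If the angle at $Y$ is at least $\pi$, the deficit is positive. Otherwise, let $r_1,r_2$ be the distances from $O$ to the other two vertices, and let $\theta\leq\pi-\alpha/2$ be the angle subtended at $O$ by the side opposite to $Y$. Unfold the two triangles adjacent to $OY$ in the plane. The squared distance between the other two vertices becomes $r_1^2+r_2^2-2r_1r_2\cos(\theta+\alpha)$. This exceeds the square of the opposite side by
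$$4r_1r_2\sin\frac\alpha2\,\sin\Big(\theta+\frac\alpha2\Big)\geq0~.$$
So the angle of $\Delta$ at $Y$ is at least that of $\Delta'$, with equality only if $\theta=\pi-\alpha/2$.
\end{proof}

This proves the existence statements of Theorem \ref{tm:main}. If \eqref{eq:crit} is strict, $N_t$ is positive and subluminal for large finite $t$. For light strings, $N_t$ is always a subluminal resolution for large finite $t$, and $N_\infty$ is positive when \eqref{eq:crit} is an equality.

\section{Half-spaces in a positive resolution}\label{sc:half}

From now on the strings are light and $N$ is a positive resolution. We have to prove \eqref{eq:crit}.

\subsection{Round disks bound half-spaces}

We use two classical facts on spherical cone metrics on $S^2$ whose cone angles are less than $2\pi$. If there are at least three cone points, the metric is that of the boundary of a convex polyhedron in an open hemisphere of $S^3$, possibly a doubly covered polygon \cite{alex}. If there is a cone point but at most two, the metric is the spherical suspension of a circle \cite{troyanov}.

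\begin{lemma}\label{lm:hemi}
Suppose that such a metric has a cone point, and that an open hemisphere can be immersed isometrically in its regular part. Then it is the suspension of a circle.
\end{lemma}

\begin{proof}
Otherwise it is a union of convex polygons, each contained in an open hemisphere, with vertices at the cone points. Every geodesic through a point of an open hemisphere stays in it for a total length $\pi$. An edge has length less than $\pi$ and singular endpoints, so it cannot meet the immersed hemisphere. The hemisphere is therefore immersed in a single face. But a face contains no geodesic of length $\pi$.
\end{proof}

For cone-manifolds singular along a link, the next statement is in \cite[Lemma 3.3]{bromberg} and \cite{bb}.

\begin{prop}\label{pr:half}
Let $D\subset\partial\HH^3$ be an open round disk, bounding an open half-space $U$. Every projective immersion of $D$ in $\Sigma$ which avoids the marked points extends to an isometric immersion $j$ of $U$ in the regular part of $N$.
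\end{prop}

\begin{proof}
The extension exists in a neighborhood of $D$, since $N$ coincides with $E$ near unmarked points. Let $D_r\subset D$, $0<r<\infty$, be concentric disks of hyperbolic radius $r$, and let $U_r$ be the corresponding open half-spaces. The extension exists on $U_r$ for small $r$. Suppose that the supremum of these values is a finite number $r$.

Then $j$ is defined on $U_r$, and by completeness it extends continuously to the plane $\partial U_r$. Let $K$ be the set of points of this plane which are sent to the singular locus. It is compact, since the closure of $D_r$ is contained in $D$. If $K$ were empty, $j$ would extend to a neighborhood of the closure of $U_r$ in $\HH^3\cup\partial\HH^3$, and so to a larger half-space. Hence $K$ is not empty.

Let $x\in K$ be at maximal distance from some fixed point of the plane. The directions at $x$ pointing into $U_r$ form an open hemisphere, immersed in the regular part of the link of $j(x)$. By Lemma \ref{lm:hemi}, the singular locus near $j(x)$ is a geodesic through $j(x)$. A small open half-ball of $U_r$ centered at $x$ develops into the complement of this geodesic. So the geodesic lies in the boundary plane of the half-ball, and $K$ contains a segment with $x$ in its interior. This contradicts the choice of $x$.
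\end{proof}

\subsection{The four outer disks}

The plane of an outer face of $T_\beta$ bounds an open half-space disjoint from $T_\beta$. We call its boundary at infinity an \emph{outer disk}, and likewise for $T_\alpha$.

\begin{lemma}\label{lm:disks}
The chart of $\Sigma$ given by the boundary at infinity of $V_b'$ extends to a projective immersion of each outer disk of $T_\beta$ in $\Sigma$, avoiding the marked points. The same holds for $T_\alpha$.
\end{lemma}

\begin{proof}
In the coordinate $X$, the two outer disks of $T_\beta$ are the half-planes bounded by the lines $FP$ and $FQ$ which do not contain the triangle $FPQ$. They avoid $\zeta=0$ and $\zeta=\infty$. So $\arg\zeta$ has a continuous branch on each of them, with range of length at most $\pi$. The boundary at infinity of $V_b'$ is the sector $\beta-\psi/2\leq\arg\zeta\leq\psi/2$, and it cuts the disk in at most three parts. The middle part is already identified with a subset of $\Sigma$. The involution $\zeta\mapsto e^{i\beta}/\zeta$ comes from the half-turn about $c$ and exchanges the parts on the two sides of the sector. So it is enough to show that the part where $\arg\zeta>\psi/2$ avoids $L_a$ and $L_b$.

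In this part the argument of $(X-Q)/(X-P)=\omega/\zeta$ lies in $(-\pi,0)$. Hence $X$ is separated from $O$ by the line $PQ$, and in particular $X\notin L_b$. A point of $L_a$ beyond this line is the sum of a point of the segment $[P,Q]$ and of a vector with argument in $[(\psi-\alpha)/2,(\psi+\alpha)/2]$. On the other hand,
$$P-F=\frac{Q-1}{Qe^{-i\beta}-1}~,\qquad Q-F=Re^{i(\psi-\beta)}(P-F)~.$$
These vectors have arguments $\delta$ and $\delta+\psi-\beta$, where $\delta=w(\psi-\beta)-w(\psi)$. By \eqref{eq:wprime} and lightness, $0<\delta\leq\pi\beta/(\psi-\beta)<\psi/10$. So $\delta<(\psi-\alpha)/2$ and $\delta+\psi-\beta>(\psi+\alpha)/2$. It follows that the part of $L_a$ beyond $PQ$ lies in the angular sector $PFQ$, which is disjoint from both half-planes.
\end{proof}

By Proposition \ref{pr:half}, the four open half-spaces beyond the outer faces are immersed in the regular part of $N$. These immersions extend continuously to the closed half-spaces.

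\subsection{The link at a marked point}

Near $\omega$, the manifold $N$ is $L\times\R_{>0}$, where $L$ has positive deficits and coincides with $\cC$ outside a compact set. Three outer disks have $\omega$ on their boundary. Near $\omega$ they are the half-planes of $\cC$ lying beyond the segments $FP$, $FQ$ and $PQ$. A local isometry which preserves the height $h$ near one point continues to do so. So for large $h$ the immersion of each of the three half-spaces has the form $(X,h)\mapsto(j_0(X),h)$. Here $j_0$ is an isometric immersion of the open half-plane in the regular part of $L$, equal to the inclusion in $\cC$ outside a bounded set.

\begin{lemma}\label{lm:merge}
We have $\chi\leq\pi$, so that $\Delta$ is defined. There is a surjective 1-Lipschitz map $p:\cC\to L$ which agrees with $j_0$ on each of the three half-planes.
\end{lemma}

\begin{proof}
We use the standard procedure for merging cone points. Suppose that $L$ has at least two cone points, and join two of them by a shortest segment. This segment does not meet an immersed open half-plane, since a geodesic through a point of a half-plane stays in it forever in at least one direction.

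Cut $L$ along the segment. Take two copies of the Euclidean triangle whose base is the segment and whose base angles are half of the two deficits. Glue them along their other two sides, and insert the result in the slit. This is possible since the deficits of $L$ add up to $\alpha<\pi$. The new surface has one cone point less and still contains the three immersed half-planes. Projecting the two triangles orthogonally on their bases gives a 1-Lipschitz map from it onto $L$.

After finitely many steps we reach a surface with one cone point which coincides with $\cC$ at infinity. This surface is $\cC$, and we let $p$ be the composition of the projections. The half-planes are now immersed in $\cC\setminus\{O\}$, by maps which are standard at infinity. By analytic continuation these maps are standard everywhere. In particular the open half-plane beyond $FQ$ does not contain $O$, which means that $\chi\leq\pi$.
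\end{proof}

The same conclusions hold at the other marked points. Note that the three open half-planes cover $\cC\setminus\Delta$.

\section{The obstruction}\label{sc:obs}

\subsection{Toponogov's theorem at infinity}

Since its cone angles are less than $2\pi$, the complete space $N$ has curvature at least $-1$ in the sense of Alexandrov \cite{bgp}. Toponogov's theorem then says that, along any local geodesic, the function $G=\cosh d_N(q,\cdot)$ satisfies $G''\leq G$ in the weak sense, for every $q\in N$.

Choose small disjoint horoballs $B_x$ at the four marked points $x$. Rescale the surfaces $L$ and $\cC$ at $x$ so that $B_x=\{h\geq1\}$ and so that the chart $L\times\R_{>0}$ is valid for $h\geq1/2$. Let $G_x$ be the exponential of the signed distance to $B_x$, so that $G_x=1/h$ in $B_x$. It is a limit of multiples of functions $\cosh d_N(q,\cdot)$, with $q$ going vertically to $x$. Hence $G_x''\leq G_x$ along local geodesics.

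Let $x\neq y$ be marked points. The corresponding one of the six edges lies on the boundary of an immersed half-space. We choose one such half-space, and call $e_{xy}$ the image of the edge in $N$, with the arclength parameter of the edge. It is a limit of local geodesics, so the functions $G_z$ satisfy $G_z''\leq G_z$ along it. In $B_x$ it is the vertical line over $p(Y)$, where $Y$ is a vertex of the triangle $\Delta$ at $x$. We call $Y$ the \emph{foot} of the edge at $x$.

Let $\ell_{xy}$ be the length of the edge between the two horoballs, and set
$$\ell^*_{xy}=d_N(B_x,B_y)~,\qquad \epsilon_{xy}=\ell_{xy}-\ell^*_{xy}\geq0~.$$
If $Y_0$ and $Y$ are the feet of $e_{xy}$ and $e_{xz}$ at $x$, the side $YY_0$ of $\Delta$ is a horocyclic arc in the ideal triangle $xyz$. Its length is therefore
\begin{equation}\label{eq:horo}
|YY_0|=\exp\tfrac12(\ell_{yz}-\ell_{xy}-\ell_{xz})~.
\end{equation}

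\begin{prop}\label{pr:hinge}
Let $Y_0$ be the foot of $e_{xy}$ at $x$. There is a point $X$ in the triangle $\Delta$ at $x$ with the following properties.
\begin{enumerate}
\item If $z\neq x,y$ and $Y$ is the foot of $e_{xz}$, then $d(X,Y)\geq|YY_0|\exp\frac12(\epsilon_{xy}-\epsilon_{yz})$.
\item If $X=Y_0$, then $\epsilon_{xy}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
There is a shortest path $\sigma$ from $B_x$ to $B_y$, since the two horoballs have no common point at infinity. It is vertical near both ends, and we extend it vertically to a geodesic from $x$ to $y$. Choose $X\in\cC$ such that $\sigma$ leaves $B_x$ at $(p(X),1)$.

Suppose that $X\notin\Delta$. Then $X$ lies in one of the three open half-planes. The vertical line over $X$ in the corresponding half-space is sent to a complete geodesic in the regular part of $N$, which has to be $\sigma$. But this geodesic ends at an unmarked point of $\Sigma$. So $X\in\Delta$.

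Now let $z\neq x$, allowing $z=y$. Let $Y$ be the foot of $e_{xz}$, and set $D=d(X,Y)$. Parameterize $e_{xz}$ by $h\in(0,\infty)$, so that $\log h$ is arclength and $e_{xz}(h)=(p(Y),h)$ for $h\geq1$. With $s=h^2$, define
$$g(s)=h\,G_y(e_{xz}(h))-e^{\ell^*_{xy}}s~.$$
The inequality $G_y''\leq G_y$ means exactly that $g$ is concave.

For $h\geq1$, a path from $(p(Y),h)$ to $B_y$ must first leave $B_x$. So $G_y(e_{xz}(h))\geq he^{\ell^*_{xy}}$, and $g\geq0$ on $[1,\infty)$. It follows that $g$ is non-decreasing.

On the other hand we can reach $B_y$ by going to $(p(X),1)$ and then following $\sigma$. Since $p$ is 1-Lipschitz, the first leg has length at most $\rho$, where $2h\cosh\rho=h^2+1+D^2$. As $h\to\infty$ we have $he^\rho-h^2\to D^2$. Therefore
\begin{equation}\label{eq:g}
g(s)\leq e^{\ell^*_{xy}}D^2\qquad\text{for all } s>0~.
\end{equation}

For small $h$, the point $e_{xz}(h)$ lies in $B_z$, at height $h'=e^{-\ell_{xz}}/h$. If $z\neq y$, then $G_y\geq h'e^{\ell^*_{yz}}$ at this point. Letting $h\to0$ in \eqref{eq:g} gives
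$$D^2\geq\exp(\ell^*_{yz}-\ell^*_{xy}-\ell_{xz})~,$$
which is the first point, by \eqref{eq:horo}. If $z=y$, then $G_y=1/h'$ at this point, so that $g(s)=(e^{\ell_{xy}}-e^{\ell^*_{xy}})s$ for small $s$. When $D=0$, inequality \eqref{eq:g} gives $\epsilon_{xy}=0$.
\end{proof}

\subsection{A covering property}

The following statement is invariant under rescaling, so we return to the normalization of section \ref{sc:end}.

\begin{lemma}\label{lm:cover}
Suppose that the strings are light and that $\pi-\alpha/2<\chi\leq\pi$. Let $Y_0$ be a vertex of $\Delta$. Let $X\in\Delta$ satisfy $d(X,Y)\geq|YY_0|$ for both other vertices $Y$. Then $X=Y_0=P$.
\end{lemma}

\begin{proof}
First, $R>1$, since $R=1$ would give $\chi=\pi-\psi/2$. Next, the triangles $OFP$ and $OPQ$ unfold together in a planar sector of angle $2\pi-\alpha-\chi<\chi\leq\pi$. In this unfolding the distance from $F$ to $Q$ is less than $|FQ|$. In particular $d(F,Q)<|FQ|$.

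We bound distances in $\cC$ from above by Euclidean distances, in this unfolding or in the triangle $OQF$. These are convex functions on each of the three triangles of $\Delta$, so they can be estimated at the vertices.

\emph{The case $Y_0=Q$.} We have $|FO|<|FQ|$ because $\chi>\pi/2$, and $|FP|=|FQ|/R<|FQ|$. So $d(F,X)<|FQ|$ on the two unfolded triangles, which contain $Q$. The same inequality holds at all the other points of $OQF$. This case is therefore impossible.

\emph{The case $Y_0=F$.} By \eqref{eq:lengths}, $|OP|<|FP|$ and $|OQ|<|FQ|$. So $d(P,X)<|FP|$ on $OFP\setminus\{F\}$. Also $d(Q,X)<|FQ|$ on all of $OQF$, including $F$. On $OPQ$ we have
$$d(P,X)+d(Q,X)\leq|OP|+|OQ|<|FP|+|FQ|~.$$
This case is impossible too.

\emph{The case $Y_0=P$.} We claim that
\begin{equation}\label{eq:sum}
|OF|+|OQ|<|FP|+f_\alpha~.
\end{equation}
Granting this, consider the Euclidean upper bound for $d(F,\cdot)+d(Q,\cdot)$ on each of the three triangles. At $O$, $F$ and $Q$ it is at most $|OF|+|OQ|$, and at $P$ it equals $|FP|+f_\alpha$. By convexity it is less than $|FP|+f_\alpha$ at every point other than $P$. So $X=P$.

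It remains to prove \eqref{eq:sum}. Set $m=f_0/(1+f_0)$. Lemma \ref{lm:chi} gives $R\cos\psi<1$, that is, $R^2<1+f_0^2$. Hence $R<1+f_0$ and
$$1+f_0-R=\frac{(1+f_0)^2-R^2}{1+f_0+R}>m~.$$
Since $f_0\geq2\sin(\psi/2)\geq2\psi/\pi$, we have $m>2\psi/(3\pi)>\psi/5$. So $m-\alpha$ and $m-\beta$ are larger than $\psi/6$. As $f$ is 1-Lipschitz,
$$f_\beta(1+f_\alpha-R)\geq(f_0-\beta)(m-\alpha)\geq(1+f_0)(m-\beta)(m-\alpha)>\frac{R\psi^2}{36}>2R\sin\frac\beta2~.$$
By \eqref{eq:lengths} this says that $|OF|+|OQ|<1+f_\alpha$. Since $|FP|>1$, inequality \eqref{eq:sum} follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{tm:main}}

Suppose that a collision of light strings has a positive resolution and that \eqref{eq:crit} fails. By Lemmas \ref{lm:chi} and \ref{lm:merge}, the hypotheses of Lemma \ref{lm:cover} hold at all four marked points, with $\alpha$ and $\beta$ exchanged at the endpoints of $b$.

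Choose $x,y$ such that $\epsilon_{xy}$ is maximal. The point $X$ given by Proposition \ref{pr:hinge} then satisfies $d(X,Y)\geq|YY_0|$ for both other vertices $Y$. By Lemma \ref{lm:cover} we have $X=Y_0$. The second point of Proposition \ref{pr:hinge} gives $\epsilon_{xy}=0$.

So all the numbers $\epsilon_{xy}$ vanish, and every pair $x,y$ is maximal. We can then repeat the argument for the edge whose foot at $\omega$ is $Q$. Lemma \ref{lm:cover} gives $Q=P$, a contradiction. Hence \eqref{eq:crit} is necessary, and the proof of Theorem \ref{tm:main} is complete. \qed

\end{document}
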